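\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Minimal presentations of homogeneous spaces for $SL_2$ via roots of binary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic zero. Freudenburg listed presentations of the affine homogeneous spaces for $SL_2(k)$, that is, equivariant closed embeddings into $SL_2$-modules, and asserted that they are of least dimension. We give a short proof in which the computation of covariants is replaced by inspection of the roots of a binary form. One family in the list needs correction: when $4$ divides $n$, the least dimension for $SL_2(k)/\Z_n$ is $n+3$, not $n+4$. In every case the minimal module is unique. We also give short proofs of Freudenburg's theorems on embeddings of the two homogeneous surfaces.
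\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic zero and let $G=SL_2(k)$. Every affine $G$-variety is a closed invariant subvariety of some finite-dimensional $G$-module; see \cite{Borel}, Proposition 1.12. Freudenburg \cite{F} asked how small the module can be, and introduced the following terms.

\begin{definition}
A {\bf presentation} of an affine $G$-variety $V$ is an equivariant surjection $k[W]\to\mathcal{O}(V)$, where $W$ is a $G$-module. It is {\bf minimal} if $\dim W$ is as small as possible.
\end{definition}

A homogeneous space $G/H$ is affine exactly when $H$ is reductive \cite{Richardson}. Up to conjugacy, the proper reductive subgroups are the finite subgroups, the diagonal torus $T$, and its normalizer $N$. Write $\V_d$ for the module of binary forms of degree $d$. Our main result is the following.

\begin{theorem}\label{main}
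For each subgroup $H$ in the table, the map $gH\mapsto g\cdot v_H$ is a closed embedding of $G/H$ in $W_H$, and it gives a minimal presentation. The module of any minimal presentation of $G/H$ is isomorphic to $W_H$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{rlll}
 & H & W_H & v_H\\ \hline
{\rm (i)} & \Z_n,\ n\ge 3 \text{ odd} & \V_n & x^n+y^n\\
{\rm (ii)} & \Z_n,\ n=2m,\ m\ge 3 \text{ odd} & \V_n & x^n+x^my^m+y^n\\
{\rm (iii)} & \Z_n,\ n=2m,\ m\ge 2 \text{ even} & \V_{n+2} & xy(x^m+y^m)^2\\
{\rm (iv)} & {\rm BD}_{4n},\ n\ge 2 & \V_{2n} & x^{2n}+y^{2n}\\
{\rm (v)} & {\rm BT}_{24} & \V_6 & xy(x^4-y^4)\\
{\rm (vi)} & {\rm BO}_{48} & \V_8 & x^8+14x^4y^4+y^8\\
{\rm (vii)} & {\rm BI}_{120} & \V_{12} & xy(x^{10}+11x^5y^5-y^{10})\\
{\rm (viii)} & \Z_2 & \V_2\oplus\V_2 & (x^2+y^2,\,xy)\\
{\rm (ix)} & \{I\} & \V_1\oplus\V_1 & (x,\,y)\\
{\rm (x)} & T & \V_2 & xy\\
{\rm (xi)} & N & \V_4 & x^2y^2
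\end{array}
\]
\end{theorem}

Rows (i), (ii) and (iv)--(viii) are the presentations of \cite{F}, Theorems 3.3 and 3.9. Row (iii) is different. For $4\mid n$, Theorem 3.9 of \cite{F} asserts that the presentation given by $(x^n+y^n,xy)\in\V_n\oplus\V_2$ is minimal. {\it That assertion is false}, since row (iii) has dimension one less. We prove all the other assertions of those two theorems, including the fact that this pair gives a presentation. {\it Remark\,\ref{error}} locates the error.

The proof in \cite{F} starts from Klein's generators of $k[x,y]^H$ and expresses them as covariants of the given forms. This takes a binomial identity, a Jacobian rank computation, and separate transvectant computations for the various groups. We need none of these. It suffices to show that $v_H$ has a closed orbit and has stabilizer $H$. The first property is read from the multiplicities of the roots, and the second from their positions.

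The tools are classical. The criterion for a closed orbit goes back to Hilbert \cite{Hilbert}; see \cite{GIT}, Proposition 4.1. We include a short proof. The forms (v)--(vii) are Klein's \cite{Klein}, and projective orbits of such forms were studied by Mukai and Umemura \cite{MU} and by Aluffi and Faber \cite{AF}. For the compact analogue of the stabilizer problem, Ihrig and Golubitsky \cite{IG} studied the isotropy groups of the irreducible representations of $SO(3)$.

Two further theorems of \cite{F} (Theorems 1.7 and 1.8) concern the surfaces $Y=G/T$ and $X=G/N$. We reprove them in {\it Section\,\ref{secX}} and {\it Section\,\ref{secY}}. These sections are not needed for {\it Theorem\,\ref{main}}.

\begin{theorem}\label{thmX}
Let $k=\C$.
\begin{itemize}
\item[{\bf (a)}] The module of every minimal presentation of $X$ is $\V_4$.
\item[{\bf (b)}] $X$ has a closed embedding in $\A^4$, but none in $\A^3$.
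\item[{\bf (c)}] No closed embedding of $X$ in $\A^4$ is equivariant for an algebraic $G$-action on $\A^4$. In the language of \cite{F}, the action on $X$ is absolutely nonextendable.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thmY}
In $k[x,y,z]$, put
\[
p=xz-y^2,\quad F=xz-y^3,\quad r=yF-x,\quad P=(F^4+r^3)/x .
\]
\begin{itemize}
\item[{\bf (a)}] For $a\in k^*$, the surfaces $p=a$ and $P=a$ are isomorphic to $Y$.
\item[{\bf (b)}] All fibers of $p$ are normal.
\item[{\bf (c)}] The surface $P=0$ is not normal.
\end{itemize}
Hence the surfaces $P=1$ and $p=1$ are inequivalent under ${\rm Aut}(\A^3)$.
\end{theorem}

\section{Preliminaries}

\subsection{Presentations and closed orbits}
Let $B=\mathcal{O}(G)=k[x,y,z,w]$, where $\left(\begin{smallmatrix}x&y\\ z&w\end{smallmatrix}\right)$ is the generic matrix of determinant one. Then $\mathcal{O}(G/H)=B^H$. The group $G$ acts on $\V_d$ by $(g\cdot f)(x,y)=f((x,y)g)$. Every $G$-module is a direct sum of modules $\V_d$ and is self-dual, so $k[W]$ may be taken to be the coordinate ring of $W$.

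For $f\in\V_d$, let $\widehat f\subset B$ be the span of the coefficients of
\[
f(sx+tz,\,sy+tw)\in B[s,t].
\]
By Taylor's formula, $\widehat f$ is spanned by the elements $(z\partial_x+w\partial_y)^if$, so this agrees with the notation of \cite{F}. If $v=(f_1,\dots,f_r)\in W=\bigoplus_i\V_{d_i}$, the orbit map $g\mapsto g\cdot v$ induces a homomorphism $k[W]\to B$ with image $k[\widehat{f_1},\dots,\widehat{f_r}]$.

An equivariant map $G/H\to W$ is determined by the image $v$ of the base point. In characteristic zero, $G/G_v\to G\cdot v$ is an isomorphism, where $G_v$ is the stabilizer; see \cite{Borel}, Proposition 6.7. Presentations of $G/H$ by $W$ therefore correspond to vectors $v\in W$ such that
\begin{equation}\label{star}
G\cdot v \text{ is closed}\quad\text{and}\quad G_v=H .
\end{equation}
For such a vector, $B^H=k[\widehat{f_1},\dots,\widehat{f_r}]$.

\subsection{Finite subgroups}\label{klein}
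The group $N$ is the stabilizer of the pair of roots $\{0,\infty\}$ of $xy$. It consists of the elements $t_\lambda\in T$ and $j_\lambda\notin T$, for $\lambda\in k^*$, given by
\[
t_\lambda\cdot f=f(\lambda x,\lambda^{-1}y),\qquad j_\lambda\cdot f=f(\lambda y,-\lambda^{-1}x).
\]
Set $\Z_n=\{t_\lambda\mid\lambda^n=1\}$ and ${\rm BD}_{4n}=\{t_\lambda,j_\lambda\mid\lambda^{2n}=1\}$. We use two facts from Klein \cite{Klein}, both recalled in \cite{F}, Section 2.3.
\begin{itemize}
\item[(K1)] A finite subgroup of $G$ is conjugate to some $\Z_n$ or ${\rm BD}_{4n}$, or to one of the binary polyhedral groups ${\rm BT}_{24}$, ${\rm BO}_{48}$, ${\rm BI}_{120}$. The last three have images $A_4$, $S_4$, $A_5$ in $PGL_2(k)$.
\item[(K2)] The least degree of a nonconstant invariant form for these three groups is $6$, $8$, $12$, respectively. In Klein's coordinates it is attained by the forms (v), (vi), (vii).
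\end{itemize}

\subsection{Roots of binary forms}
A nonzero form of degree $d\ge1$ is {\bf stable} if each of its roots has multiplicity less than $d/2$.

\begin{lemma}[Hilbert's criterion]\label{stable}
For nonzero $f\in\V_d$ with $d\ge1$, the following are equivalent.
\begin{enumerate}
\item $f$ is stable.
\item $B$ is integral over $k[\widehat f\,]$.
\item $G\cdot f$ is closed and $G_f$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
$(1)\Rightarrow(2)$. Let $\nu$ be a valuation of the fraction field of $B$ which is nonnegative on $k[\widehat f\,]$, and put $\mu=\min\{\nu(x),\nu(y),\nu(z),\nu(w)\}$. Since the integral closure is an intersection of valuation rings, it suffices to show $\mu\ge0$.

For a nonzero form $h$, let $\nu[h]$ be the least value of $\nu$ on $\widehat h$. By Gauss's lemma, $\nu[hh']=\nu[h]+\nu[h']$. If $\ell,\ell'$ are independent linear forms, then $\widehat\ell+\widehat{\ell'}$ is the span of $x,y,z,w$, and $\ell(x,y)\ell'(z,w)-\ell(z,w)\ell'(x,y)\in k^*$. Therefore
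\[
\min\{\nu[\ell],\nu[\ell']\}=\mu\quad\text{and}\quad \nu[\ell]+\nu[\ell']\le0 .
\]
Choose a linear factor $\ell$ of $f$ with $\nu[\ell]$ maximal, and let $e<d/2$ be its multiplicity. Each of the other $d-e$ linear factors $\ell'$ has $\nu[\ell']=\mu$, so $\nu[\ell]\le-\mu$. Thus $0\le\nu[f]\le(d-2e)\mu$, and $\mu\ge0$.

$(2)\Rightarrow(3)$. The orbit map is finite, so it has closed image and finite fibers.

$(3)\Rightarrow(1)$. If $f$ is not stable, we may move it in its orbit so that $x^e$ divides $f$ with $e\ge d/2$. Then $t_\lambda\cdot f$ is a polynomial in $\lambda$. Its value at $\lambda=0$ lies in the closure of the orbit and is fixed by $T$, contrary to (3).
\end{proof}

\begin{lemma}\label{circle}
Let $f\in\Q[x,y]$ be a form whose roots $x/y$ are $d\ge3$ distinct roots of unity. If $f$ is fixed by some $t_\lambda\neq\pm I$, then $G_f\subset N$.
\end{lemma}

\begin{proof}
The group $G_f$ is defined over $\Q$, and is finite by {\it Lemma\,\ref{stable}}. Its matrix entries are thus algebraic numbers, and we may regard them as complex numbers.

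An element of $G_f$ gives a M\"obius transformation $g$ permuting the roots. As $d\ge3$, it maps the unit circle to itself, preserving or reversing the cyclic order. Label the roots in cyclic order by $\Z/d\Z$. Then $g$ acts by $i\mapsto\pm i+c$, while the nontrivial rotation $\rho$ given by $t_\lambda$ acts by $i\mapsto i+b$. So $g\rho g^{-1}$ and $\rho^{\pm1}$ agree on at least three points, and are equal. Hence $g$ preserves the set $\{0,\infty\}$ of fixed points of $\rho$.
\end{proof}

\section{Minimal presentations}

This section proves {\it Theorem\,\ref{main}}.

\subsection{Generators of the coordinate rings}

\begin{theorem}\label{exist}
\leavevmode
\begin{itemize}
\item[{\bf (a)}] Each $v_H$ in the table satisfies {\rm (\ref{star})}. In particular, $B^H=k[\widehat{v_H}]$ in rows {\rm (i)--(vii)}.
\item[{\bf (b)}] For every $n\ge2$, the pair $(x^n+y^n,xy)$ satisfies {\rm (\ref{star})} with $H=\Z_n$. In particular, $B^{\Z_n}=k[\widehat{x^n+y^n},\widehat{xy}]$.
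\end{itemize}
\end{theorem}

\begin{proof}
In rows (i)--(vii) the form $v_H$ is stable. Indeed, in row (iii) its multiplicities are at most $2<m+1$, and in the other rows it has at least three roots, all simple. By {\it Lemma\,\ref{stable}}, the orbit is closed and the stabilizer $K$ is finite. It remains to identify $K$.

Rows (i)--(iv). We have $K\subset N$. In row (iii) this holds because $0$ and $\infty$ are the only simple roots, and in the other three rows it is {\it Lemma\,\ref{circle}}. In each row, $t_\lambda$ fixes $v_H$ exactly when $t_\lambda\in H$. The element $j_\lambda$ fixes $x^d+y^d$ exactly when $d$ is even and $\lambda^d=1$, which settles (i) and (iv). In (ii) and (iii), the middle monomial of $v_H$ is an odd power of $xy$. Every $j_\lambda$ changes its sign, so no $j_\lambda$ lies in $K$. Thus $K=H$.

Rows (v)--(vii). Here $H\subset K$ by (K2). Since $H$ has no cyclic subgroup of index at most two, neither has $K$. By (K1), $K$ is binary polyhedral. By (K2), a binary polyhedral group of larger order than $H$ has no invariant of degree $\deg v_H$. So $K=H$.

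Part (b) and row (viii). The product $f=xy(x^n+y^n)$ is stable, and $k[\widehat f\,]\subset k[\widehat{x^n+y^n},\widehat{xy}]$. By {\it Lemma\,\ref{stable}}, the orbit map of the pair is finite, so the orbit is closed. The stabilizer of $xy$ is $T$, so that of the pair is $\Z_n$.

Rows (ix)--(xi). The orbit of $(x,y)$ is the set of pairs of determinant one, and the orbit of $xy$ is the set of quadratic forms of discriminant one. Both are closed. The orbit of $x^2y^2$ is the image of the latter under the finite map $\V_2\to\V_4$, $q\mapsto q^2$, so it is closed too. The three stabilizers are $\{I\}$, $T$ and $N$.
\end{proof}

Theorem 3.3 of \cite{F} also records that $B^H$ is a UFD for $H={\rm BI}_{120}$. The reason is the one given there, due to Samuel \cite{Samuel}. The ring $B$ is a UFD with $B^*=k^*$, and $H$ is perfect, so it has no nontrivial character. The product of the nonassociate $H$-translates of a prime of $B$ is therefore invariant. These products are prime in $B^H$, and every nonzero element of $B^H$ factors into them up to a unit.

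\subsection{Minimality}

\begin{theorem}\label{minimal}
The module $W$ of a minimal presentation of $G/H$ is isomorphic to $W_H$.
\end{theorem}

\begin{proof}
Let $v=(f_1,\dots,f_r)\in W=\bigoplus_i\V_{d_i}$ satisfy (\ref{star}). By {\it Theorem\,\ref{exist}}, $\dim W\le\dim W_H$. A component fixed by $G$ could be deleted without affecting (\ref{star}), so each $f_i$ is a nonconstant $H$-invariant form. The invariants of $T$ and $N$ are $k[xy]$ and $k[x^2y^2]$, which settles rows (x) and (xi).

Now let $H$ be finite. Since $T$ does not fix $v$, we may assume $f_1\notin k[xy]$. The invariants of $\Z_n$ are spanned by the monomials $x^ay^b$ with $n\mid a-b$. So $d_1\ge n$ whenever $\Z_n\subset H$. Together with (K2), this gives $\dim\V_{d_1}\ge\dim W_H$ in rows (i), (ii) and (iv)--(vii). Hence $W=\V_{d_1}=W_H$ in these rows.

In the three remaining rows, note that if $r=1$ then $f_1$ is stable, by {\it Lemma\,\ref{stable}}. In particular, $W$ is neither $\V_1$ nor $\V_2$. We also use the following observation. If $m$ is even, $1\le e\le m$ and $ac\neq0$, then
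\begin{equation}\label{tri}
ax^{m+e}y^{m-e}+bx^my^m+cx^{m-e}y^{m+e}\ \text{ is fixed by } j_\lambda \text{ when } (-\lambda^2)^e=c/a .
\end{equation}

Row (iii). All $d_i$ are even because $-I\in H$. Since $d_1\ge n$ and $\dim W\le n+3$, the module $W$ is $\V_n$ or $\V_{n+2}$. If $W=\V_n$, then $f_1=ax^n+bx^my^m+cy^n$, and stability forces $ac\ne0$. By (\ref{tri}), some $j_\lambda$ fixes $f_1$, a contradiction.

Row (viii). All $d_i$ are even and $\dim W\le6$, so $W$ is $\V_4$ or $\V_2\oplus\V_2$. A stable quartic has distinct roots. Moving two of them to $0$ and $\infty$ gives $ax^3y+bx^2y^2+cxy^3$ with $ac\ne0$. By (\ref{tri}), its stabilizer is larger than $\Z_2$. So $W\neq\V_4$.

Row (ix). Since $\dim W\le4$, the module $W$ is $\V_3$ or $\V_1\oplus\V_1$. A stable cubic has distinct roots, so its orbit contains a multiple of $x^3+y^3$, which is fixed by $\Z_3$. So $W\ne\V_3$.
\end{proof}

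{\it Theorem\,\ref{exist}} and {\it Theorem\,\ref{minimal}} together give {\it Theorem\,\ref{main}}.

\section{The action on $X$}\label{secX}

We prove {\it Theorem\,\ref{thmX}}. Part (a) is row (xi) of {\it Theorem\,\ref{main}}.

Part (b). By row (x), $Y$ is the surface of forms $q=ax^2+bxy+cy^2$ with $b^2-4ac=1$, and $X$ is its quotient by the free involution $q\mapsto-q$. So $\mathcal{O}(X)$ is generated by the quadratic monomials in $a,b,c$. As observed in \cite{F}, Section 5, four of them suffice, because
\[
b^2=1+4ac\quad\text{and}\quad ac=(ab)(bc)-4(a^2)(c^2).
\]
Thus $X$ embeds in $\A^4$.

A smooth closed surface in $\A^3$ carries a nowhere vanishing regular $2$-form, by adjunction. On $Y$ this form is $\omega=da\wedge dc/b$, and the involution changes its sign. If $X$ embedded in $\A^3$, its $2$-form would pull back along the \'etale map $Y\to X$ to an invariant form $u\omega$, with $u\in\mathcal{O}(Y)^*$. But $\mathcal{O}(Y)^*\subset B^*=k^*$, so $u\omega$ is not invariant.

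Part (c). As in \cite{F}, we use Panyushev's theorem \cite{Panyushev} that every algebraic action of $SL_2(\C)$ on $\C^4$ is linearizable. An equivariant closed embedding in $\A^4$ would then be a presentation of dimension four, contrary to (a). \qed

\section{Inequivalent embeddings of $Y$}\label{secY}

We prove {\it Theorem\,\ref{thmY}} by writing down the inverse of the isomorphism found in \cite{F}. Expanding $r^3$ and $r^2$ gives
\[
P=zF^3-3y^2F^2+3xyF-x^2\quad\text{and}\quad P=FQ-r^2,
\]
where $Q=zF^2-2y^2F+xy$. We claim that
\begin{equation}\label{inverse}
Px=F^4+r^3,\qquad Py=rQ+F^3,\qquad P^2z=Q^3+3F^2Qr+F^5-Fr^3 .
\end{equation}
The first identity defines $P$. The second follows from $FPy=P(r+x)=r(P+r^2)+F^4=rFQ+F^4$. For the third, use $xz=F+y^3$:
\begin{align*}
(F^4+r^3)P^2z=P^3xz&=F(FQ-r^2)^3+(rQ+F^3)^3\\
&=(F^4+r^3)(Q^3+3F^2Qr+F^5-Fr^3).
\end{align*}

Let $a\in k^*$. The surface $p=a$ becomes $Y$ after a linear change of coordinates. By (\ref{inverse}), the two-dimensional ring $k[x,y,z]/(P-a)$ is generated by $F,r,Q$, and these satisfy $FQ-r^2=a$. It is thus a quotient of the two-dimensional domain $k[x,y,z]/(p-a)$, and so is isomorphic to it. This proves (a).

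Part (b) holds because $p$ has only one critical point. For (c), note that $F^4+r^3$ is irreducible in $k[r,y,F]=k[x,y,F]$, and this ring agrees with $k[x,y,z]$ after inverting $x$. As $x\nmid P$, the polynomial $P$ is irreducible. Since $P\in(x,F)^2$, the surface $P=0$ is singular along the line $x=y=0$, so it is not normal.

Finally, suppose that an automorphism $\alpha$ of $\A^3$ maps the surface $P=1$ onto the surface $p=1$. By irreducibility, $p\circ\alpha-1=c(P-1)$ for some $c\in k^*$. Then $\alpha$ maps the surface $P=0$ onto the surface $p=1-c$, contrary to (b) and (c). \qed

\section{Remarks}

\begin{remark}\label{error}
{\rm Let $n=2m$ with $m$ even, and let $A_d$ be the space of $\Z_n$-invariant forms of degree $d$. The proof of \cite{F}, Theorem 3.9, Case (ii), excludes $\V_{n+2}$ by using $A_{n+2}=(xy)^2A_n$. The correct equality is $A_{n+2}=xyA_n$. The middle monomial is then an odd power of $xy$, and the extra symmetry (\ref{tri}) disappears. The smallest instance is the sextic $xy(x^2+y^2)^2$, which presents $G/\Z_4$ in dimension $7$ rather than $8$.}
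\end{remark}

\begin{remark}
{\rm The last question in \cite{F} concerns uniqueness of minimal presentations. {\it Theorem\,\ref{minimal}} shows that the module is unique for affine homogeneous spaces for $SL_2(k)$. We make no claim about other $G$-varieties.}
\end{remark}

\end{document}
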